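\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent\ignorespaces}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{thm}{}[section]

\title{Breaking the cycles of a dense digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a digraph $G$ has no directed cycle of length less than four, and has $\gamma(G)$ pairs of
nonadjacent vertices. How many edges must be deleted to destroy all its directed cycles?
Chudnovsky, Seymour and Sullivan showed that $\gamma(G)$ edges are enough, and conjectured that
$\frac12\gamma(G)$ are. The best bound so far has been $0.8616\,\gamma(G)$.

We show that $\frac23\gamma(G)$ edges are enough. In fact $\frac13(\gamma(G)+\gamma_4(G))$ edges are enough,
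where $\gamma_4(G)$ counts the pairs of vertices that are opposite in some directed cycle of length four.
In particular,
\begin{itemize}
\item the conjecture holds whenever $\gamma_4(G)\le\frac12\gamma(G)$, and
\item if there is no directed cycle of length four either, then $\frac13\gamma(G)$ edges are enough.
\end{itemize}
\end{abstract}

\section{Introduction}

Let us first fix our terms. Digraphs are finite and without parallel edges, and an edge from $u$ to $v$ is
written $uv$. A digraph is {\em $k$-free} if all its directed cycles have length greater than $k$, and
{\em acyclic} if it has none at all. A {\em nonedge} of $G$ is an unordered pair $\{u,v\}$ of distinct vertices
with $uv,vu\notin E(G)$. We write $\gamma(G)$ for the number of nonedges, and $\beta(G)$ for the least number
of edges whose deletion leaves an acyclic digraph.

A tournament with a directed cycle has one of length three. Chudnovsky, Seymour and Sullivan~\cite{CSS} found a
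quantitative form of this fact: every $3$-free digraph satisfies $\beta(G)\le\gamma(G)$. They also proposed
the following.

\begin{thm}\label{conj}
{\bf Conjecture.} Every $3$-free digraph $G$ satisfies $\beta(G)\le\frac12\gamma(G)$.
\end{thm}

They verified this for unions of two cliques and for circular interval digraphs, and gave an example showing
that $\frac12$ cannot be lowered. Take four disjoint transitive tournaments with vertex sets
$N_1,\ldots,N_4$, each of size $n$, and add all edges from $N_i$ to $N_{i+1}$ for each $i$ (modulo $4$).
The resulting digraph $H_n$ is $3$-free, with $\beta(H_n)=n^2$ and $\gamma(H_n)=2n^2$.
Bounds of this kind have been used in work on the Caccetta-H\"aggkvist conjecture; see~\cite{HHK,HKN}.

The general bound has been improved twice. Dunkum, Hamburger and P\'or~\cite{DHP} obtained
$\beta(G)\le0.88\,\gamma(G)$, and Chen, Karson, Liu and Shen~\cite{CKLS} refined their argument to obtain
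$\beta(G)\le0.8616\,\gamma(G)$. The latter is reported as the best known in the recent paper~\cite{CHL}.
We do not settle \ref{conj}, but we close more than half of the remaining gap.

\begin{thm}\label{twothirds}
Every $3$-free digraph $G$ satisfies $\beta(G)\le\frac23\gamma(G)$.
\end{thm}

The coefficient $\frac23$ is needed only for some of the nonedges. Call $\{u,v\}$ a {\em diagonal} if $u,v$
are opposite vertices of a directed cycle of length four, and let $\gamma_4(G)$ be the number of diagonals.
In a $3$-free digraph every diagonal is a nonedge, so \ref{twothirds} is a consequence of the next statement,
which is our main result.

\begin{thm}\label{main}
Every $3$-free digraph $G$ satisfies $\beta(G)\le\frac13(\gamma(G)+\gamma_4(G))$.
\end{thm}

Thus \ref{conj} is true for every $3$-free digraph in which at most half of the nonedges are diagonals.
When there are no diagonals we obtain:

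\begin{thm}\label{fourfree}
Every $4$-free digraph $G$ satisfies $\beta(G)\le\frac13\gamma(G)$.
\end{thm}

For $4$-free digraphs, Sullivan~\cite{S} conjectured the constant $\frac15$ and proved $\frac12$, and
Liang and Xu~\cite{LX} lowered this to about $0.382$. So \ref{fourfree} is an improvement as well.

The proof of \ref{main} uses the induction of~\cite{CSS}: choose a vertex $v$, divide the other vertices into
two sets, one containing the outneighbours of $v$ and the other its inneighbours, and delete the edges from the
first set to the second. The question is where to put a vertex $u$ nonadjacent to $v$. In~\cite{CSS} all such
vertices go to the same side. In~\cite{DHP,CKLS} the side is decided by comparing the number of two-edge paths
from $v$ to $u$ with the number from $u$ to $v$. We instead let one random two-edge path decide, and we use a
single random order of $V(G)$ to select these paths for all pairs at once, so that similar pairs tend to be
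treated alike. This way of correlating random choices is the ``min-hash'' device of Broder~\cite{B}.
The decisions extend $G$ to a tournament, and we then average over $v$ by counting triples of vertices, as in
the analysis of random pivoting by Ailon, Charikar and Newman~\cite{ACN}.

Section 2 contains the inequality which guarantees that there are many similar pairs. The tournament is
constructed in section 3, and \ref{main} is deduced in section 4.

\section{An inequality for cycles of length four}

The inequality of this section will be needed in section 3. Let $G$ be a $3$-free digraph.
For a nonedge $\{u,v\}$, let $M(u,v)$ be the set of vertices $w$ with $uw,wv\in E(G)$, and let
$m(u,v)=|M(u,v)|$. The sets $M(u,v)$ and $M(v,u)$ are disjoint, as $G$ has no directed cycle of length two.
Put
$$W(u,v)=M(u,v)\cup M(v,u),\qquad t(u,v)=|W(u,v)|=m(u,v)+m(v,u).$$
The nonedge $\{u,v\}$ is a diagonal exactly when $m(u,v)$ and $m(v,u)$ are both positive. Define
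$$h(G)=\sum_{\{u,v\}}\frac{m(u,v)\,m(v,u)}{t(u,v)},$$
where the sum has one term for each diagonal. Finally, let $R(G)$ be the set of ordered triples $(x,y,z)$ such
that $\{x,y\}$ and $\{z,y\}$ are diagonals. Here $x=z$ is permitted.

\begin{thm}\label{ineq}
For every $3$-free digraph $G$,
$$\sum_{(x,y,z)\in R(G)}\frac{|M(x,y)\cap M(z,y)|\cdot|M(y,x)\cap M(y,z)|}{t(x,y)\,t(z,y)}\ \ge\ h(G).$$
\end{thm}
\Proof
Denote the left side by $\Sigma$. Let $Q$ be the set of quadruples $(u,x,w,y)$ with $ux,xw,wy,yu\in E(G)$.
The entries of such a quadruple are distinct because $G$ is $3$-free, and so $\{u,w\}$ and $\{x,y\}$ are
diagonals. Let $P$ be the set of triples $(u,w,y)$ such that $\{u,w\}$ is a diagonal and $y\in M(w,u)$.
For $p=(u,w,y)\in P$, put
$$a(p)=\sum_{x\in M(u,w)}\frac{1}{t(x,y)},\qquad b(p)=\frac{m(u,w)}{t(u,w)}.$$
Note that $(u,x,w,y)\in Q$ if and only if $(u,w,y)\in P$ and $x\in M(u,w)$. In particular $a(p)$ is well
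defined.

\claim{1}{$\sum_{p\in P}a(p)^2=\Sigma$.}
On expanding the squares, we obtain the sum of $1/(t(x,y)t(z,y))$ over all $(u,w,x,y,z)$ such that
$(u,x,w,y)$ and $(u,z,w,y)$ both belong to $Q$. This condition says precisely that $(x,y,z)\in R(G)$,
$w\in M(x,y)\cap M(z,y)$ and $u\in M(y,x)\cap M(y,z)$. Summing first over $u$ and $w$ gives (1).

\claim{2}{$\sum_{p\in P}b(p)^2=h(G)$.}
Let $\{u,w\}$ be a diagonal, with $m(u,w)=k$ and $m(w,u)=\ell$. There are $\ell$ members of $P$ of the form
$(u,w,y)$ and $k$ of the form $(w,u,y)$, and together they contribute
$$\frac{\ell k^2+k\ell^2}{(k+\ell)^2}=\frac{k\ell}{k+\ell}.$$
Summing over all diagonals gives (2).

\claim{3}{$\sum_{p\in P}a(p)b(p)=h(G)$.}
The left side equals
$$\sum_{(u,x,w,y)\in Q}\frac{m(u,w)}{t(u,w)\,t(x,y)}.$$
The map $(u,x,w,y)\mapsto(w,y,u,x)$ is a permutation of $Q$, so this sum is unchanged if its numerator is
replaced by $m(w,u)$. Adding the two versions, we find that
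$$2\sum_{p\in P}a(p)b(p)=\sum_{(u,x,w,y)\in Q}\frac{1}{t(x,y)}.$$
Each diagonal yields two ordered pairs $(x,y)$, and each of these extends to exactly $m(x,y)m(y,x)$ members
$(u,x,w,y)$ of $Q$. Hence the right side is $2h(G)$, and (3) follows.

\bigskip

By (1), (2) and (3),
$$0\le\sum_{p\in P}(a(p)-b(p))^2=\Sigma-2h(G)+h(G),$$
which is the assertion of \ref{ineq}.~\bbox

\section{Completing to a tournament}

A set of three vertices of a tournament is a {\em cyclic triple} if it induces a directed cycle, and a
{\em transitive triple} otherwise. A transitive triple can be written in just one way as $\{x,y,z\}$ with
$xy,yz,xz$ all edges. We call $y$ its {\em middle}, $xz$ its {\em long edge}, and $\{x,z\}$ its {\em base}.
A {\em completion} of a $3$-free digraph $G$ is a tournament $T$ with $V(T)=V(G)$ and $E(G)\subseteq E(T)$.
The next result is the main step towards \ref{main}.

\begin{thm}\label{completion}
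Every $3$-free digraph $G$ has a completion $T$ with the following properties:
\begin{itemize}
\item if a cyclic triple of $T$ contains exactly two edges of $G$, then its third pair is a diagonal of $G$;
\item if $c$ is the number of such cyclic triples, and $s$ is the number of transitive triples of $T$ whose
base is a diagonal of $G$, then $2c\le s+\gamma_4(G)$.
\end{itemize}
\end{thm}
\Proof
Choose a linear order of $V(G)$ uniformly at random. The {\em guide} of a diagonal $\{u,v\}$ is the first
member of $W(u,v)$ in this order. Form a completion $T$ by directing each nonedge $\{u,v\}$ as follows.
\begin{itemize}
\item If it is a diagonal, add $uv$ when its guide lies in $M(u,v)$, and add $vu$ when its guide lies in
$M(v,u)$.
\item If it is not a diagonal, name its ends so that $M(v,u)=\emptyset$, and add $uv$.
\end{itemize}
The cyclic triples with exactly two edges of $G$ are the sets $\{u,v,w\}$ with $uv\in E(T)\setminus E(G)$ and
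$w\in M(v,u)$. So the first property holds whatever the order. The numbers $c$ and $s$ are now random
variables, and it suffices to show that $2\,\Ex(c)\le\Ex(s)+\gamma_4(G)$.

\claim{1}{$\Ex(c)=2h(G)$.}
A diagonal $\{u,v\}$ is directed from $u$ to $v$ with probability $m(u,v)/t(u,v)$, and then it lies in
$m(v,u)$ of the triples counted by $c$. The same holds with $u,v$ exchanged. So the expected number of these
triples that include $\{u,v\}$ is $2m(u,v)m(v,u)/t(u,v)$. Each of the triples includes exactly one diagonal,
and (1) follows.

\bigskip

Call a set of three vertices a {\em fork} if it includes two distinct diagonals with the same guide, and let
$q$ be the number of forks.

\claim{2}{Every fork is a transitive triple of $T$ whose base is a diagonal. Moreover, every fork includes
only one pair of distinct diagonals with the same guide.}
Let $x,y,z$ be distinct, and let $\{x,y\}$ and $\{z,y\}$ be diagonals with guide $w$. Then exactly one of
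$wy,yw$ is an edge of $G$. If $wy\in E(G)$, then $w\in M(x,y)\cap M(z,y)$, and so $xy,zy\in E(T)$.
If $yw\in E(G)$, then in the same way $yx,yz\in E(T)$. In both cases $\{x,y,z\}$ is transitive and its middle
is not $y$, so its base is one of the diagonals $\{x,y\},\{z,y\}$. Also, $x,z$ are both inneighbours of $w$
in $G$ in the first case, and both outneighbours of $w$ in the second. Hence $\{x,z\}$ is not a diagonal with
guide $w$, and (2) follows.

\claim{3}{$\Ex(q)\ge2h(G)-\gamma_4(G)$.}
Let $r$ be the number of $(x,y,z)\in R(G)$ such that $\{x,y\}$ and $\{z,y\}$ have the same guide.
Exactly $2\gamma_4(G)$ of these triples have $x=z$, and by (2), exactly $2q$ have $x\ne z$. Thus
$r=2q+2\gamma_4(G)$.

Fix $(x,y,z)\in R(G)$, and write $X=W(x,y)$ and $Z=W(z,y)$. The two guides coincide if and only if the first
member of $X\cup Z$ lies in $X\cap Z$, and this has probability $|X\cap Z|/|X\cup Z|$. Let
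$$i=|M(x,y)\cap M(z,y)|,\qquad j=|M(y,x)\cap M(y,z)|.$$
These are the sizes of two disjoint subsets of $X\cap Z$, so $|X\cap Z|^2\ge(i+j)^2\ge4ij$. Since
$$|X|\,|Z|-|X\cap Z|\,|X\cup Z|=|X\setminus Z|\,|Z\setminus X|\ge0,$$
we obtain
$$\frac{|X\cap Z|}{|X\cup Z|}\ge\frac{|X\cap Z|^2}{|X|\,|Z|}\ge\frac{4ij}{t(x,y)\,t(z,y)}.$$
Summing over $R(G)$ and applying \ref{ineq} gives $\Ex(r)\ge4h(G)$, and (3) follows.

\claim{4}{For every order, $s+c\ge4h(G)+q$.}
Consider the sets $\{u,v,w\}$ where $\{u,v\}$ is a diagonal and $w\in W(u,v)$. Each includes exactly one
nonedge, so they are all different and none is a fork. Their number is the sum of $t(u,v)$ over all diagonals,
and this is at least $4h(G)$ because $t(u,v)^2\ge4m(u,v)m(v,u)$. Each of them contains a two-edge directed path
of $G$ between $u$ and $v$; so it is either a cyclic triple counted by $c$, or a transitive triple with base
$\{u,v\}$, counted by $s$. By (2), the $q$ forks are also counted by $s$, and (4) follows.

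\bigskip

Combining (4), (3) and (1), we have
$$\Ex(s)+\Ex(c)\ge6h(G)-\gamma_4(G)=3\,\Ex(c)-\gamma_4(G).$$
Consequently some order satisfies $2c\le s+\gamma_4(G)$, and \ref{completion} is proved.~\bbox

\section{The main result}

The nonedges that are not diagonals can be handled more crudely, by means of the following.

\begin{thm}\label{degrees}
Let $T$ be a tournament and let $F\subseteq E(T)$. Let $c'$ be the number of cyclic triples with at least two
edges in $F$, and let $s'$ be the number of transitive triples whose long edge is in $F$. Then
$c'\le s'+|F|$.
\end{thm}
\Proof
Say that two distinct edges in $F$ with a common end form a {\em path} if the head of one is the tail of the
other, and a {\em star} otherwise. Let $\Delta$ be the number of paths minus the number of stars.
If each vertex $v$ is the tail of $a_v$ edges in $F$ and the head of $b_v$, then
$$\Delta=\sum_{v\in V(T)}\left(a_vb_v-\binom{a_v}{2}-\binom{b_v}{2}\right)
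=\frac12\sum_{v\in V(T)}\left(a_v+b_v-(a_v-b_v)^2\right)\le|F|.$$
On the other hand, each path or star spans three vertices, so we may compute $\Delta$ triple by triple.
A cyclic triple contains no star, and it contains a path if at least two of its edges are in $F$.
A transitive triple whose long edge is not in $F$ contains no star. A transitive triple whose long edge is in
$F$ contributes $0$, $-1$ or $1-2=-1$, according as it has one, two or three edges in $F$.
Hence $\Delta\ge c'-s'$, and \ref{degrees} follows.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
The statement is trivial when $G$ has no vertices. Let $G$ be a nonnull $3$-free digraph, and assume
inductively that the statement holds for all $3$-free digraphs with fewer vertices. Call a nonedge of $G$
{\em plain} if it is not a diagonal. Give each diagonal {\em weight} $2$, each plain nonedge weight $1$, and
each pair of adjacent vertices weight $0$. The total weight is $\omega=\gamma(G)+\gamma_4(G)$, and we must show
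that $3\beta(G)\le\omega$.

Let $T,c,s$ be as in \ref{completion}. Let $F$ be the set of edges of $T$ whose ends form a plain nonedge, so
that $|F|=\gamma(G)-\gamma_4(G)$, and let $c',s'$ be as in \ref{degrees}. For each vertex $v$, let $A_v$ and
$B_v$ be its sets of outneighbours and inneighbours in $T$. Let $f(v)$ be the number of edges of $G$ from $A_v$
to $B_v$, and let $g(v)$ be the total weight of the pairs that are subsets of neither $A_v$ nor $B_v$.

\claim{1}{Some vertex $v$ satisfies $3f(v)\le g(v)$.}
We show that $\sum_{v\in V(G)}(g(v)-3f(v))\ge0$. A pair is counted in $g(v)$ when $v$ is one of its two
members, and these terms contribute $2\omega$ in all. Every other term comes from three vertices $v,a,b$ with
$a\in A_v$ and $b\in B_v$. It equals $-3$ if $ab\in E(G)$, and otherwise equals the weight of $\{a,b\}$.
We group these terms according to the set $\{v,a,b\}$.

In a transitive triple, $v$ must be the middle and $ba$ the long edge, so the triple contributes the weight of
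its base. Hence the transitive triples contribute $2s+s'$ altogether.

In a cyclic triple, each of the three vertices serves once as $v$, and $ab$ runs through the three edges of the
cycle. So the triple contributes the total weight of its three pairs, minus three times the number of its
edges that belong to $G$. It cannot have three edges in $G$, as $G$ is $3$-free. The other cases are as
follows.
\begin{itemize}
\item If it has two edges in $G$, then its third pair is a diagonal by \ref{completion}, and it contributes
$2-6=-4$. There are $c$ such triples.
\item If it has one edge in $G$ and two plain nonedges, it contributes $2-3=-1$. There are at most $c'$ such
triples.
\item If it has one edge in $G$ and includes a diagonal, it contributes at least $2+1-3=0$.
\item If it has no edge in $G$, its contribution is positive.
\end{itemize}
By \ref{completion} and \ref{degrees}, therefore,
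\begin{align*}
\sum_{v\in V(G)}(g(v)-3f(v))&\ge2\omega+2(s-2c)+(s'-c')\\
&\ge2\omega-2\gamma_4(G)-(\gamma(G)-\gamma_4(G))=\omega\ge0,
\end{align*}
and (1) follows.

\bigskip

Take $v$ as in (1), and write $G_1$ and $G_2$ for the restrictions of $G$ to $A_v$ and to $B_v$. Every nonedge
of $G_i$ is a nonedge of $G$, and every diagonal of $G_i$ is a diagonal of $G$. So
$\gamma(G_i)+\gamma_4(G_i)$ is at most the total weight of the pairs within $V(G_i)$, and by induction
$$3\beta(G_1)+3\beta(G_2)\le\omega-g(v).$$
Delete from $G$ the $f(v)$ edges from $A_v$ to $B_v$. Since $E(G)\subseteq E(T)$, no remaining edge leaves
$A_v$ and no remaining edge enters $B_v$. Every remaining directed cycle therefore lies in $G_1$ or in $G_2$,
and so
$$3\beta(G)\le3\beta(G_1)+3\beta(G_2)+3f(v)\le\omega-g(v)+3f(v)\le\omega.$$
This establishes \ref{main}, and with it \ref{twothirds} and \ref{fourfree}.~\bbox

The digraph $H_n$ of the introduction shows where the argument falls short of \ref{conj}. There the tournament
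of section 3 directs all the nonedges between $N_i$ and $N_{i+2}$ the same way, and $f(v)=n^2$ for every $v$.
The number of nonedges within neither $A_v$ nor $B_v$ is $2n^2$ for the best choice of $v$, but its average
over $v$ is only $\frac12(3n^2+n)$. Thus, with these tournaments, averaging uniformly over $v$ cannot give a
constant smaller than $\frac23$.

\end{document}
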